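# Football patterns in every genus: equidistribution of the icosahedral holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braungardt and Kotschick proved that every spherical football pattern is a branched cover of the standard football, and that this fails in positive genus. We extend their theorem to all genera. We count the patterns of each genus asymptotically and prove that their holonomy group, the obstruction to being a cover, is distributed as the image of a uniform surface group representation of the correct parity. Among large footballs whose number of pentagons is divisible by 12, the limiting proportion of covers is 1, 1/270, 1/206820, … in genus 0, 1, 2, …. We also prove that the generating series are algebraic, and we count toroidal footballs exactly.

## 1. Introduction

A *pattern of type* $(k,l,n)$ on a closed connected oriented surface is a map with black $k$-gons and white $l$-gons. Black faces border only white faces, and exactly every $n$-th side of a white face borders a black face. Footballs have type $(5,6,2)$. As in the ribbon graph definition of [BK], loops and multiple edges are allowed. A *cover* of patterns is a branched cover, branched only in vertices. The types occurring on the sphere are listed in [BK], each with a minimal pattern $\Pi_0$.

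### Known results

The main theorem of Braungardt and Kotschick [BK] says that every spherical pattern with $n=2$ covers $\Pi_0$. In positive genus they give counterexamples. They also show that every football has a cover of degree at most 60 which covers $\Pi_0$, and that 60 is needed for one example of genus 24.

The obstruction is the holonomy of a branched spherical structure. Building on [GKM], Le Fils [LF] determined which representations are holonomies of such structures. That is an existence theorem and gives no counts.

The closest counting result concerns cyclic holonomy. Chapuy [Ch] proved that a large $q$-hypermap of genus $g$ is a constellation with limiting probability $q^{-2g}$, and Fang [Fa] refined this to an exact identity. These results do not apply to footballs, whose holonomy lies in $A_5$. I know of no earlier enumeration of footballs of positive genus.

### New results

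Fix a type $(k,l,2)$ from the list in [BK], so that $\Pi_0$ is a truncated Platonic solid or a prism. Let $G\subset SO(3)$ be its group of colour-preserving rotations, and put
$$M=|G|,\qquad m=M-1,\qquad \mu=\frac{m^{(m+1)/2}}{(m-1)^{(m-1)/2}}.$$
A pattern with $b$ black faces has *size* $d=2kb/M$. For footballs, $G=A_5$, $b=6d$ and $\mu=59^{30}/58^{29}$.

Let $\pi_g$ be the fundamental group of the surface of genus $g$. A pattern has a holonomy $\rho:\pi_g\to G$, defined up to conjugacy, which is trivial exactly when the pattern covers $\Pi_0$ (Lemma 1). Let $F_g(d;K)$ count the patterns of genus $g$ and size $d$ whose holonomy group $\operatorname{im}\rho$ is conjugate to $K$. Each pattern has weight $1/|\mathrm{Aut}|$, where isomorphisms preserve orientation. Proportions are therefore the same as for patterns rooted at a black–white edge.

Put $w(\rho)=0$ if $\rho$ lifts to $SU(2)$, and $w(\rho)=1$ otherwise. For $H\subset SO(3)$ let
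$$\mathrm{Hom}_d(H)=\{\rho:\pi_g\to H\mid w(\rho)\equiv d \bmod 2\}.$$

**Theorem A.** *For every $g\ge1$ and $K\le G$, as $d\to\infty$,*
$$F_g(d;K)=\Big(\frac{C_g}{M}\,\#\{\rho\in \mathrm{Hom}_d(G):\operatorname{im}\rho\text{ is conjugate to }K\}+O(d^{-1/2})\Big)\,d^{(5g-7)/2}\mu^d .$$
*Here $C_1=1/24$, and for $g\ge2$*
$$C_g=\frac{2\,\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!\;\Gamma\big(\frac{5g-5}{2}\big)}\left(\frac{m^{1/2}(m-1)^{5/2}}{32(m+1)}\right)^{g-1}.$$

The number $\langle\tau_2^{3g-3}\rangle_g=\int_{\overline{\mathcal M}_{g,3g-3}}\prod\psi_i^2$ is positive, by the Painlevé I recursion [IZ].

**Corollary.** *Let $g\ge0$. As $d\to\infty$ through even integers, the proportion of footballs of genus $g$ and size $d$ that cover the standard football tends to*
$$\frac{2}{60^{2g-1}\,\big(1+2\cdot2^{2-2g}+2\cdot3^{2-2g}+2\cdot4^{2-2g}+5^{2-2g}+6^{2-2g}\big)} .$$
*No football of odd size covers the standard one. In every genus $g\ge2$, a positive limiting proportion of footballs attains the bound 60 of [BK].*

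For $g=0$ the formula gives 1, in accordance with the theorem of [BK].

Define the power series $s=s(x)=x+\cdots$ by
$$x=s(1-ms^2)^{(m-1)/2}.\tag{1}$$

**Theorem B.** *For $g\ge1$, the series $\sum_d dF_g(d;K)x^d$ is a rational function of $s$. The total weighted number $F_1(d)$ of toroidal footballs with $6d$ pentagons is given by*
$$\sum_{d}dF_1(d)x^d=\frac x{24}\frac{\partial}{\partial x}\log\frac{(1-59s^2)(1+s)^5(1-s)^4}{(1-59s)^5(1+59s)^4}+\frac{s^2}{12(1-s^2)} .$$

For example, there are 75 rooted toroidal footballs with 6 pentagons and 39005 with 12.

The restriction to $n=2$ is necessary even on the sphere. One counterexample, of type $(3,3,3)$, appears in [BK]. We prove the following.

**Proposition C.** *For every type in the list of [BK] with $n\ne2$, there is no finite set of patterns such that each spherical pattern of that type covers one of them.*

### Method

We express the counts through Gromov–Witten invariants of the orbifolds $[\mathbb P^1/H]$, studied in [Ro, MST]. We identify their small quantum cohomology, known to be semisimple [Ke], with the class algebra of a binary polyhedral group. Teleman's theorem then determines the singularities of the generating series.

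The choice of base point in §5 goes back to Dijkgraaf–Witten [DW], and the dilaton resummation in §6 to Itzykson–Zuber [IZ]. Teleman's theorem is also combined with singularity analysis in [P2], for the projective plane.

## 2. Reduction to a Hurwitz problem

Let $H\subset SO(3)$ be finite of order $h$, with preimage $\tilde H\subset SU(2)$. Let $M=m+1\ge3$ be a multiple of $h$, and mark $M/h$ points of $S^2/H$ that are not cone points.

An *$H$-cover* is a connected branched cover $f:\Sigma\to S^2/H$ with two properties:

- it has local degree $\nu$ at every point above a cone point of order $\nu$;
- it is otherwise branched only above marked points.

Its size is $d=2\deg f/h$. If $r$ is the total ramification above the marked points, Riemann–Hurwitz gives
$$2g-2=r-d.\tag{2}$$
In particular $d$ is an integer. Let $N_g^H(d)$ be the weighted number of $H$-covers of genus $g$ and size $d$. When $H\le G$, we mark the images of the vertices of $\Pi_0$.

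The group $G$ acts simply transitively on the vertices of $\Pi_0$, on its black–white edges, and on its oriented white–white edges. Any face of a pattern can be identified with a face of $\Pi_0$, respecting orientation, colour and the colours of neighbours. This identification is unique up to $G$ and continues uniquely across each edge. So a pattern determines a $G$-cover $f$ of degree $kb$. Pulling back the image of $\Pi_0$ reverses the construction. Thus patterns are the same as $G$-covers, with the same sizes and automorphisms.

The germs of lifts of $f$ to $S^2$ form an unbranched principal $G$-bundle $\hat\Sigma\to\Sigma$. Its monodromy is the *holonomy* $\rho$. The following facts are standard for developing maps; compare [GKM, LF].

**Lemma 1.** *A pattern covers $\Pi_0$ if and only if $\rho$ is trivial. The least degree of a cover of the pattern that covers $\Pi_0$ is $|\operatorname{im}\rho|$. Moreover $w(\rho)\equiv d\bmod 2$.*

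*Proof.* A covering map to $\Pi_0$ is a section of $\hat\Sigma$. Hence a cover $\Sigma'\to\Sigma$ covers $\Pi_0$ exactly when it factors through a component of $\hat\Sigma$. These components have degree $|\operatorname{im}\rho|$.

The local lifts define a unit section of the flat $\mathbb R^3$-bundle of $\rho$. Its orthogonal complement has Euler number $2-2g+r=d$. So $d \bmod 2$ is the second Stiefel–Whitney number of the bundle, which is $w(\rho)$. ∎

For $\chi\in\operatorname{Irr}\tilde H$ put $\epsilon_\chi=\chi(-I)/\chi(1)=\pm1$. Let $c_\pm$ be the number of characters with $\epsilon_\chi=\pm1$. Frobenius' formula for the number of solutions of $\prod_{i=1}^g[A_i,B_i]=(-I)^d$ in $\tilde H$, divided by $2^{2g}$, gives
$$|\mathrm{Hom}_d(H)|=\tfrac12h^{2g-1}\sum_{\chi}\epsilon_\chi^d\,\chi(1)^{2-2g}.\tag{3}$$

Write $N_g=\sum_{d>0}N_g^H(d)x^d$ and $\vartheta=x\,\partial/\partial x$. Sections 3–7 prove the following.

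**Theorem 2.** *For $g\ge1$, the series $\vartheta N_g$ is rational in $s$, and*
$$N_g^H(d)=\Big(\frac{C_g}{h}|\mathrm{Hom}_d(H)|+O(d^{-1/2})\Big)d^{(5g-7)/2}\mu^d .$$
*With $\Delta_\pm=(1\mp ms)/(1\pm s)$, we have*
$$\vartheta N_1=\frac1{24}\,\vartheta\log\frac{(1-ms^2)^{M/h}}{\Delta_+^{c_+}\Delta_-^{c_-}}+\frac{M}{12h}\,\frac{s^2}{1-s^2}.\tag{4}$$

*Deduction of Theorems A and B and the Corollary.* For $H\le G$, an $H$-cover is a pattern together with a lift of $f$ to $S^2/H$, that is, a section of $\hat\Sigma/H$. Summing over conjugacy classes of subgroups $K$,
$$N_g^H(d)=\sum_{(K)}|(G/H)^K|\,F_g(d;K).$$
Counting pairs of a homomorphism and a coset fixed by it gives
$$\frac{|\mathrm{Hom}_d(H)|}{h}=\sum_{(K)}|(G/H)^K|\;\frac{\#\{\rho\in\mathrm{Hom}_d(G):\operatorname{im}\rho\text{ is conjugate to }K\}}{M}.$$
When subgroups are ordered by size, the matrix $|(G/H)^K|$ is triangular with nonzero diagonal. Inverting it gives Theorem A and the rationality in Theorem B.

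The binary icosahedral group has character degrees $1,3,3,4,5$ with $\epsilon_\chi=1$, and $2,2,4,6$ with $\epsilon_\chi=-1$. So (4) gives the formula in Theorem B. Theorem A, Lemma 1 and (3) give the first two assertions of the Corollary.

For the last assertion we need surjections $\pi_g\to A_5$ of both parities when $g\ge2$. For even parity, send the generators of two handles to $(a,1),(a',1)$, where $a,a'$ generate $A_5$. For odd parity, send one handle to generators of a Klein four-group, whose lifts anticommute, and another to $(a,1)$ with $a$ of order 5. Send all remaining generators to 1. ∎

## 3. Passage to Gromov–Witten theory

Let $X=[\mathbb P^1/H]$. We use orbifold Gromov–Witten theory as in [AGV]. The *degree* of a map $f$ to $X$ will mean $d=\deg f^*T_X$, which is $2/h$ times the degree of the map of coarse curves. Let $\omega$ be the class of a general point and put $P=\omega/h$. Then $\deg f^*P=d/2$, and the Poincaré pairing satisfies $(\mathbf 1,P)=1/h$.

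For a power series $U(y)$ put $\mathbf t_U(z)=\sum_jU^{(j)}(0)z^jP$ and
$$\mathcal F_g[U]=\sum_{d,r}\frac{x^d}{r!}\big\langle\mathbf t_U(\psi),\dots,\mathbf t_U(\psi)\big\rangle_{g,r,d}.$$
In a nonzero term the exponents of the $\psi$-classes sum to $2g-2+d$. Write $\partial_U$ for the derivative in the direction $U$. By the divisor equation, $\vartheta\mathcal F_g=2\partial_1\mathcal F_g$ up to a constant.

Define
$$V(y)=M\log(1+y),\qquad \frac{z/2}{\sinh(z/2)}=\sum_{i\ge0}b_iz^{2i}=1-\frac{z^2}{24}+\cdots .$$

**Lemma 3.**
$$\sum_g\hbar^{2g-2}\,\vartheta N_g=\sum_g\hbar^{2g-2}\,\vartheta\mathcal F_g\Big[\sum_{i\ge0}b_i\hbar^{2i}V^{(2i)}\Big].\tag{5}$$

*Proof.* Degenerate $X$ to a smooth $\mathbb P^1$ with one cap attached for each cone point. Place all insertions on the central component and apply the degeneration formula [AF].

Consider a connected unmarked relative map to the cap of order $\nu$, of genus $g'$ and coarse degree $N'$, with $\ell\ge1$ contact points. Its virtual dimension is $2g'-2+N'/\nu+\ell$. This vanishes only for $(g',N',\ell)=(0,\nu,1)$. In that case the only map is $t\mapsto t^\nu$, which contributes $1/\nu$; compare [Ro, §2]. In coarse degree $N$ a cap therefore contributes $1/(\nu^{N/\nu}(N/\nu)!)$, which cancels the gluing factor.

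So the invariants of $X$ with insertions $\omega\psi^j$ equal those of $\mathbb P^1$ relative to the profiles $(\nu,\dots,\nu)$. By [OP, Theorem 1], the disconnected invariants of coarse degree $N$ are
$$\Big\langle\prod_i\omega\psi^{j_i}\Big\rangle^\bullet=\sum_{\lambda\vdash N}W(\lambda)\prod_i\frac{\mathbf p_{j_i+1}(\lambda)}{(j_i+1)!},\qquad W(\lambda)=\Big(\frac{\dim\lambda}{N!}\Big)^2\prod_{\text{cone points}}\mathbf f_{(\nu,\dots,\nu)}(\lambda).$$
Here $\mathbf f$ denotes the central character, and $W(\lambda)=0$ unless every $\nu$ divides $N$. With $c$ running over the contents of the boxes of $\lambda$,
$$\mathbf p_j(\lambda)=\mathbf p_j(\emptyset)+\sum_c\big[(c+\tfrac12)^j-(c-\tfrac12)^j\big],\qquad \mathbf p_1(\emptyset)=-\tfrac1{24}.$$
Thus, up to a factor independent of $x$,
$$\exp\sum_g\hbar^{2g-2}\mathcal F_g[U]=\sum_\lambda (x/\hbar)^{2|\lambda|/h}\,W(\lambda)\exp\Big(\frac1h\sum_c\int_{c-1/2}^{c+1/2}U(\hbar y)\,dy\Big).$$

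For $U=\sum b_i\hbar^{2i}V^{(2i)}$ the integral equals $V(\hbar c)$. The last exponential then becomes $\prod_c(1+\hbar c)^{M/h}$. By Jucys' formula, $\prod_c(1+\hbar c)$ is the scalar by which $\sum_{\sigma\in S_N}\hbar^{N-\mathrm{cycles}(\sigma)}\sigma$ acts in the representation $\lambda$.

By Frobenius' formula and (2), the right side now counts possibly disconnected $H$-covers with weight $x^d\hbar^{2g-2}$. Take logarithms and apply $\vartheta$. ∎

The case $N=0$ of the correspondence also gives $\langle P\rangle_{1,1,0}=-1/(24h)$.

## 4. Quantum cohomology

**Lemma 4.** *A genus zero invariant of $X$ with exactly one twisted insertion vanishes. One with no twisted insertion is $1/h$ times the corresponding invariant of $\mathbb P^1$ in degree $d/2$, with $P$ read as the point class.*

*Proof.* An $H$-bundle on a genus zero twisted curve with at most one twisted marking is trivial, by induction from the leaves of the dual tree. So the moduli space is empty in the first case. In the second case it is $[\overline{\mathcal M}_{0,r}(\mathbb P^1,d/2)/H]$. ∎

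A noncentral $A\in\tilde H$ has eigenvalues $e^{\pm\pi ia}$ with $0<a<1$. Let $p_A\in\mathbb P^1$ be its eigenline for $e^{-\pi ia}$. Then $A$ acts on the tangent line at $p_A$ by $e^{2\pi ia}$.

The map $A\mapsto(\pm A,p_A)$ is a bijection onto the pairs consisting of a nontrivial element of $H$ and one of its fixed points. So twisted sectors correspond to noncentral conjugacy classes of $\tilde H$. The sector of $A$ has age $a$ and is dual to that of $-A^{-1}$.

Identify the fundamental class of each twisted sector with the corresponding class sum. Identify $\mathbf 1$ with $I$ and $P$ with $-I$. This identifies the Chen–Ruan cohomology of $X$ with the centre $Z\mathbb C[\tilde H]$ as a vector space.

**Proposition 5.** *At $x=1$ the quantum product is the product of $Z\mathbb C[\tilde H]$. The pairing of two elements is $1/h$ times the coefficient of $-I$ in their product.*

*Proof.* The statement about the pairing follows from the description of dual sectors. It remains to show that, for conjugacy classes $K_1,K_2,K_3$,
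$$\langle K_1,K_2,K_3\rangle_0=\frac1h\,\#\{(A_1,A_2,A_3)\in K_1\times K_2\times K_3: A_1A_2A_3=-I\}.\tag{6}$$
Lemma 4 and the unit axiom cover all cases except $(K_1,K_2,P)$ with $K_1,K_2$ twisted, and three twisted classes. In these cases the dimension constraint reads
$$d=a_1+a_2+a_3-1<2,$$
where $a_3=1$ for $P$.

View a map to $X$ as a multivalued meromorphic function with monodromy in $H$. At a twisted point with datum $A$, it tends to $p_A$ with local exponent in $a+\mathbb Z_{\ge0}$. The bound $d<2$ has two consequences.

(i) Components with trivial monodromy are contracted, since otherwise their degree is at least 2.

(ii) Consider a nonconstant component with exactly two twisted points, placed at $0$ and $\infty$. Choose the target coordinate so that the monodromy is a rotation about 0. The degree is twice the number of zeros, and also twice the number of poles, counted with fractional multiplicities. Hence there are no zeros or poles in $\mathbb C^*$. In suitable coordinates the function is $ct^a$, with degree $2a$ and data $A,A^{-1}$. Two such components cannot be adjacent, as their degrees would add up to $2a+2(1-a)=2$.

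*The case $(K_1,K_2,P)$.* Require the third marking to map to a general point. By stability, (i) and (ii), the domain is irreducible and the function is $ct^a$. For each pair $(A,A^{-1})\in K_1\times K_2$ there are $h$ choices of $c$.

These maps are unobstructed, since the pushforward of $f^*T_X$ to the coarse curve has degree 0. Divide by $h$ for the choice of a branch, and by $h$ again because $P=\omega/h$. This gives (6).

*Three twisted classes.* The domain has one component on which the three markings separate; call it the main component. Choosing a branch at a base point of it gives
$$\langle K_1,K_2,K_3\rangle_0=\frac1h\sum_{A_1A_2A_3=\pm I}\mathcal N(A_1,A_2,A_3).$$
Here $\mathcal N$ is the virtual number of functions with the given data. It is unchanged if $H$ is replaced by a subgroup containing the monodromy.

By (i) and (ii), each marking lies on the main component or on a single tail $ct^{a_i}$. On the main component, such a tail replaces $A_i$ by $-A_i$ and $a_i$ by $1-a_i$. If there are $j$ tails and the resulting ages are $a_i'$, the main component has degree $\sum a_i'-1-j$. There are two possibilities.

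* *The main component is constant.* Then the $A_i$ have a common eigenline, so they commute. On this line their product acts by $(-1)^je^{-\pi i\sum a_i'}=-1$. Hence $A_1A_2A_3=-I$.
* *The main component is nonconstant.* By Riemann–Hurwitz its degree is at least $\sum a_i'-1$. Hence $j=0$, the exponents are exactly $a_i$, and there is no other ramification.

In the second case the function is a Schwarz triangle function. Its Schwarzian derivative is determined by the $a_i$, so it is unique up to a Möbius transformation of the target. Place the three markings in $\mathbb C$. The function is then a ratio of two solutions of an equation $y''+Qy=0$ with local exponents $(1\pm a_i)/2$. The monodromy matrices of this equation have product $I$. The $i$-th one acts on the limiting line $p_{A_i}$ by $e^{\pi i(1-a_i)}$, so it equals $-A_i$. Again $A_1A_2A_3=-I$.

Thus $\mathcal N=0$ when the product is $I$.

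Suppose the product is $-I$ and the $A_i$ do not all commute. Such an irreducible triple is determined by its three traces, up to conjugation by a unique element of $PGL_2(\mathbb C)$. So exactly one Schwarz function has these data. The pushforward of $f^*T_X$ has degree $-1$, so this map is rigid and unobstructed. Hence $\mathcal N=1$.

If the $A_i$ commute, we may assume that $\tilde H=\langle\xi\rangle$ is cyclic, with $\xi$ of age $1/h$. For $0<i<h-1$, the triple $(\xi,\xi^i,\xi^{h-1-i})$ has $d=0$. Its unique constant map is unobstructed for the same reason, so $\mathcal N=1$.

The cases proved so far give $\xi*\xi^i=\xi^{i+1}$ for $0\le i<h$, and $(-I)*A=-A$ for all $A$. By associativity, $*$ is the group law. This gives $\mathcal N=1$ for all remaining triples with product $-I$. ∎

The algebra is therefore semisimple, with the usual central idempotents $e_\chi$. Put $e_\pm=(\mathbf 1\pm P)/2=\sum_{\epsilon_\chi=\pm1}e_\chi$. The formula $e_\chi=\frac{\chi(1)}{2h}\sum_A\overline{\chi(A)}A$ gives
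$$\theta_\chi:=(e_\chi,e_\chi)=\frac{\epsilon_\chi\,\chi(1)^2}{2h^2},\qquad e_\chi=\frac{\chi(1)^2}{h}\,e_{\epsilon_\chi}+\text{twisted classes}.\tag{7}$$

## 5. Reduction to integrals over moduli of curves

Let $\Omega_{g,r}$ be the Gromov–Witten classes of $X$ in $H^*(\overline{\mathcal M}_{g,r})$, summed over all degrees at $x=1$. These sums are finite for dimension reasons. By Proposition 5, $\Omega$ is a semisimple cohomological field theory with unit.

Double brackets will denote invariants with arbitrarily many extra insertions of $\tau=u\mathbf 1+vP$, summed with the usual factorials and weights $x^d$. Define the operator $S$ by
$$(Sa,b)=(a,b)+\sum_{j\ge0}z^{-j-1}\langle\!\langle a\psi^j,b\rangle\!\rangle_0 .$$
The ancestor–descendant relation ([KM, Gi]; see [MST] for these orbifolds) states that, for $2g-2+r>0$,
$$\langle\!\langle \mathbf a_1(\psi),\dots,\mathbf a_r(\psi)\rangle\!\rangle_g=\langle\!\langle [S\mathbf a_1]_+(\bar\psi),\dots,[S\mathbf a_r]_+(\bar\psi)\rangle\!\rangle_g .\tag{8}$$
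Here $[\ ]_+$ keeps the nonnegative powers of $z$, and the $\bar\psi_i$ are pulled back from $\overline{\mathcal M}_{g,r}$. By the unit and divisor axioms, the extra insertions on the right only replace $x$ by $\gamma=xe^{v/2}$.

Put $Y=u+\gamma(\zeta+\zeta^{-1})$ and $\{U\}_i=[\zeta^i]\,U(Y)$. On $\mathbb P^1$ one has $\langle P\psi^{2D-2}\rangle_{0,1,D}=1/D!^2$. With Lemma 4 and the string and divisor equations, this gives
$$SP=\gamma\,[\zeta^1]e^{Y/z}\,\mathbf 1+[\zeta^0]e^{Y/z}\,P.$$
Consequently
$$[S\mathbf t_U]_+=\sum_{j\ge0}z^j\big(\gamma\{U^{(j)}\}_1\mathbf 1+\{U^{(j)}\}_0P\big).$$

Choose $\tau$ so that $[S(\mathbf t_V-\tau)]_+$ has no constant term. This means
$$u=\gamma\{V\}_1,\qquad v=\{V\}_0.\tag{9}$$
To solve (9), write $1+Y=\alpha(1+s\zeta)(1+s/\zeta)$, so that $\gamma=\alpha s$ and $1+u=\alpha(1+s^2)$. Then (9) reads $u=M\alpha s^2$ and $v=M\log\alpha$. Hence
$$\alpha=\frac1{1-ms^2},\qquad \gamma=\frac{s}{1-ms^2},\qquad v=-M\log(1-ms^2),$$
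and $x=\gamma e^{-v/2}$ is exactly (1).

Define
$$\hat U(z)=\sum_{j\ge0}(\gamma z)^j\big(\{U^{(j)}\}_1\mathbf 1+\{U^{(j)}\}_0P\big),\qquad T(z)=\hat V(z)-\hat V(0)=\sum_{j\ge1}T_jz^j .$$

**Lemma 6.** *If $2g-2+\ell>0$, then*
$$\partial_{U_1}\cdots\partial_{U_\ell}\mathcal F_g[V]=\gamma^{2-2g}\sum_{r\ge0}\frac1{r!}\int_{\overline{\mathcal M}_{g,\ell+r}}\Omega\big(\hat U_1(\psi),\dots,\hat U_\ell(\psi),T(\psi),\dots,T(\psi)\big).\tag{10}$$
*Moreover,*
$$\partial_1\partial_{U'}\mathcal F_0[V]=\frac\gamma h\{U\}_1,\qquad \mathcal F_1[V]=-\frac v{24h}-\frac{c_+\log\Delta_++c_-\log\Delta_-}{24}.\tag{11}$$

*Proof.* Expand the descendant potential in a Taylor series about $\tau$ and apply (8). An ancestor invariant with insertions $P^{\delta_i}\bar\psi^{j_i}$, where $\delta_i\in\{0,1\}$, vanishes unless
$$d=2-2g+\sum_i(j_i+\delta_i-1).$$
Distributing $\gamma^d$ accordingly gives (10).

To justify the substitution, first treat the nonconstant Taylor coefficients of $V$ as indeterminates and define $u,v$ by (9). Since $T_j=O(x^j)$, each power of $x$ occurs in only finitely many terms. We may therefore specialise.

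For $(g,\ell)=(0,2)$, the terms with $r\ge1$ vanish because $r>\dim\overline{\mathcal M}_{0,r+2}$. The remaining term is $\langle\!\langle P,\mathbf t_{U'}(\psi)\rangle\!\rangle_0=\gamma\{U\}_1/h$.

Next, expanding $(1+s\zeta)^{-j}(1+s/\zeta)^{-j}$ for $j=1,2$ gives
$$\gamma\{V'\}_0=\frac{Ms}{1-s^2},\qquad \gamma\{V'\}_1=\frac{-Ms^2}{1-s^2},$$
$$\gamma^2\{V''\}_0=\frac{-Ms^2(1+s^2)}{(1-s^2)^3},\qquad\gamma^2\{V''\}_1=\frac{2Ms^3}{(1-s^2)^3}.$$
Therefore
$$\mathbf 1-T_1=\Delta_+e_++\Delta_-e_-,\qquad T_2=-\sum_{\epsilon=\pm1}\frac{\epsilon Ms^2}{(1-\epsilon s)(1+\epsilon s)^3}\,e_\epsilon.\tag{12}$$

For $(g,\ell)=(1,0)$, the term $r=0$ is $v\langle P\rangle_{1,1,0}=-v/(24h)$, by the dimension constraint and the divisor equation. For $r\ge1$, only $T_1$ and the degree zero part of $\Omega$ contribute. Since $\int_{\overline{\mathcal M}_{1,r}}\psi_1\cdots\psi_r=(r-1)!/24$, the $r$-th term is $\sum_\chi(1-\Delta_{\epsilon_\chi})^r/(24r)$. Summing over $r$ gives (11). ∎

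By (5),
$$\vartheta N_1=\vartheta\mathcal F_1[V]-\tfrac1{12}\partial_1\partial_{V''}\mathcal F_0[V].$$
Substituting (11) proves (4).

## 6. The poles

Call a rational function of $s$ *regular* if it has no pole in $0<|s|\le1/m$. The functions $\gamma^{\pm1}$ are regular. So are the $\{V^{(j)}\}_i$ for $j\ge1$: computed as residues in $\zeta$, they are rational with poles at most at $0,\pm1$. Hence the coefficients of $T$ are regular, as are those of $\hat U$ for $U\in\{1,V'',V^{(4)},\dots\}$. Put
$$\beta=\frac{m(m-1)}{4(m+1)^2}.$$

**Proposition 7.** *(a) Let $2g-2+\ell>0$ and $U_i\in\{1,V'',V^{(4)},\dots\}$. Then (10) is a polynomial in $\Delta_+^{-1},\Delta_-^{-1}$ of degree at most $5g-5+2\ell$, with regular coefficients.*

*(b) Let $g\ge2$ and $\epsilon=\pm1$. As $s\to\epsilon/m$,*
$$\mathcal F_g[V]=\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,\big(2h^2(m-1)^2\beta^3\big)^{g-1}\Big(\sum_{\epsilon_\chi=\epsilon}\chi(1)^{2-2g}\Big)\Delta_\epsilon^{5-5g}+O(\Delta_\epsilon^{6-5g}).$$

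*Proof.* We use Teleman's theorem [Te] in the form stated in [Pa, §1]. It provides a series of endomorphisms $R(z)=\mathrm{Id}+R_1z+\cdots$, here independent of $s$. Integrals of $\Omega$ are then sums over stable graphs, weighted by $1/|\mathrm{Aut}|$, with vertices labelled by characters $\chi$. The rules are:

- A leg with insertion $\mathbf a(\psi)$ carries $R(\psi)\mathbf a(\psi)$.
- An edge carries a bivector-valued power series in its two $\psi$-classes, determined by $R$.
- A vertex receives any number $j$ of extra legs, with weight $1/j!$, each carrying $\psi(\mathbf 1-R(\psi)\mathbf 1)$.
- At a vertex of genus $g'$ and label $\chi$, take the $e_\chi$-coordinates of all incident vectors, multiply by $\theta_\chi^{1-g'}$, and integrate over the moduli space of that vertex.

In (10), merge the $T$-legs with the extra legs. The merged legs carry
$$B(z)=z\mathbf 1+R(z)\big(T(z)-z\mathbf 1\big)=\sum_{j\ge1}B_jz^j.$$
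In particular,
$$B_1=T_1,\qquad B_2=T_2-R_1(\Delta_+e_++\Delta_-e_-).$$
Each $B$-leg carries at least one $\psi$-class. So a genus zero vertex with at most two other half-edges contributes zero for dimension reasons. After deleting the $B$-legs, we are left with a sum over the finitely many stable graphs of genus $g$ with $\ell$ legs.

Consider a vertex of such a graph, with genus $g'$, valence $r'$ and label $\chi$. Suppose it receives $q$ legs $B_j\psi^j$ with $j\ge2$. By dimension, $q\le3g'-3+r'$. By the dilaton equation and (12), summing over the legs $B_1\psi$ multiplies its contribution by
$$\Delta_{\epsilon_\chi}^{-(2g'-2+r'+q)}.$$
If the graph has $E$ edges, the total exponent of the $\Delta_\pm^{-1}$ is at most
$$\sum_{\text{vertices}}\big[(2g'-2+r')+(3g'-3+r')\big]=(2g-2+\ell)+(3g-3+\ell-E).$$
This proves (a).

For $\ell=0$, a pole of order $5g-5$ at $s=\epsilon/m$ requires a single vertex, no edges, $\epsilon_\chi=\epsilon$, and $3g-3$ legs $B_2\psi^2$. Write $(\cdot)_\chi$ for the $e_\chi$-coordinate. These terms sum to
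$$\gamma^{2-2g}\,\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\sum_{\epsilon_\chi=\epsilon}\theta_\chi^{1-g}\,(B_2)_\chi^{3g-3}\,\Delta_\epsilon^{5-5g}.\tag{13}$$

At $s=\epsilon/m$ we have $\Delta_\epsilon=0$, so the only entry of $R_1$ needed is $(R_1e_{-\epsilon})_\chi$. We find it by computing $\langle e_\chi,e_\epsilon,e_\epsilon,e_{-\epsilon}\rangle_0$ in two ways.

In the graph sum, orthogonality of the idempotents kills every term except the one with $R_1\psi$ on the last leg. This gives $\theta_\chi(R_1e_{-\epsilon})_\chi$. On the other hand, (7), Lemma 4 and the unit axiom give
$$\frac{\chi(1)^2}{h}\cdot\Big(-\frac1{16}\Big)\langle P,P,P,P\rangle_0=-\frac{\chi(1)^2}{16h^2}.$$
Hence $(R_1e_{-\epsilon})_\chi=-\epsilon/8$.

At $s=\epsilon/m$ we have $\Delta_{-\epsilon}=2m/(m-1)$ and $\gamma=\epsilon/(m-1)$. By (12),
$$(B_2)_\chi=-\frac{\epsilon m^2}{(m-1)(m+1)^2}+\frac{\epsilon m}{4(m-1)}=\epsilon\beta .$$
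Substituting this and (7) into (13) proves (b). ∎

## 7. Proof of Theorem 2

Let $g\ge2$. Expand (5) by Taylor's formula. Up to a constant, $\vartheta N_g-\vartheta\mathcal F_g[V]$ is a finite linear combination of terms
$$\partial_1\partial_{V^{(2i_1)}}\cdots\partial_{V^{(2i_\ell)}}\mathcal F_{g'}[V],\qquad \ell\ge1,\quad i_j\ge1,\quad \sum_j i_j=g-g'.$$
The term with $(g',\ell)=(0,1)$ is regular by (11). By Proposition 7(a), every other term is rational, with poles at $\pm1/m$ of order at most
$$5g'-5+2(\ell+1)\le 2g+3g'-3\le5g-6.\tag{14}$$
Applying Proposition 7(a) also to $\partial_1\mathcal F_g[V]$, we see that $\vartheta N_g$ is rational in $s$. Both $\vartheta N_g$ and $\mathcal F_g[V]$ are power series in $x$, so they have no pole at $s=0$. Their only possible poles in $|s|\le1/m$ are therefore $\pm1/m$.

Equation (1) says $s=x\phi(s)$ with $\phi(s)=(1-ms^2)^{-(m-1)/2}$. The series $\phi$ has nonnegative coefficients and period 2. The equation $s\phi'(s)=\phi(s)$ has the root $s=1/m$ inside its disc of convergence.

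We apply the singular inversion theorem in its periodic form [FS, §VI.7]. The series $s(x)$ has radius of convergence $1/\mu$ and satisfies $|s|\le1/m$ on the closed disc. It continues analytically past the boundary circle, except for square-root singularities at $x=\pm1/\mu$, where $s=\pm1/m$. From (1),
$$1-\epsilon\mu x\sim\frac m{m-1}(1-\epsilon ms)^2\qquad(s\to\epsilon/m).$$
Hence
$$\Delta_\epsilon=\sqrt{4\beta(1-\epsilon\mu x)}\;\Big(1+O\big(|1-\epsilon\mu x|^{1/2}\big)\Big).$$

Let $Q(s)$ be rational, with no poles in $|s|\le1/m$ other than $\pm1/m$. Suppose that $Q=q_\epsilon\Delta_\epsilon^{-p}+O(\Delta_\epsilon^{1-p})$ at these points, where $p\ge1$. The transfer theorem [FS, §VI.5] gives
$$[x^d]Q=\big(q_++(-1)^dq_-+O(d^{-1/2})\big)\frac{d^{p/2-1}\mu^d}{(4\beta)^{p/2}\,\Gamma(p/2)}.\tag{15}$$

By (14) and (15), $N_g^H(d)-[x^d]\mathcal F_g[V]=O(d^{(5g-10)/2}\mu^d)$, which is within the error term. Proposition 7(b) and (15), with $p=5g-5$, now give
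$$\frac{N_g^H(d)}{d^{(5g-7)/2}\mu^d}=\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!\,\Gamma(\frac{5g-5}2)}\Big(\frac{h^2(m-1)^2\sqrt\beta}{16}\Big)^{g-1}\sum_\chi\epsilon_\chi^d\,\chi(1)^{2-2g}+O(d^{-1/2}).$$
By (3), the main term is $C_g|\mathrm{Hom}_d(H)|/h$.

For $g=1$, formula (4) shows that $\vartheta N_1$ is rational in $s$, with leading singularities $\frac{c_\epsilon}{48}(1-\epsilon\mu x)^{-1}$. So
$$dN_1^H(d)=\Big(\frac{c_++(-1)^dc_-}{48}+O(d^{-1/2})\Big)\mu^d .$$
By (3), this is the assertion with $C_1=1/24$. ∎

**A check of (4).** Take $H$ to be the Klein four-group and $M=4$. Then $\tilde H$ is the quaternion group, $(c_+,c_-)=(4,1)$, and (4) gives $N_1^H(3)=8/3$.

To count directly, note that $S_6$ has 3000 transitive triples of fixed-point-free involutions. By the hook character formula, 1080 of them have a 6-cycle as product, and these have genus 2. Genus 0 is excluded by parity. So the weighted number in genus 1 is $(3000-1080)/6!=8/3$.

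## 8. Proof of Proposition C

Take two spherical maps with coloured faces. In each, choose an oriented non-loop edge, with the same colours to the left and to the right in both. Slit both edges open and glue the banks crosswise. This *slit sum* is again a sphere, and every side of every face borders the same colour as before. At each endpoint, the two cyclic sequences of corners are concatenated.

**The case $n\ge3$.** Each minimal pattern (items 12–20 of the table in [BK]) has an all-white vertex. It also has a vertex $v$ with exactly one black corner, and $v$ lies on a white–white edge.

Repeatedly form slit sums with $\Pi_0$ along white–white edges, each time joining $v$ to an all-white vertex. The valence of $v$ grows without bound, while $v$ keeps exactly one black corner. A covering map cannot ramify at such a vertex. So the patterns covered by these examples have unbounded valences, and no finite set suffices.

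**The case $n=1$.** All valences in a pattern are even and at least 4, and $\Pi_0$ is 4-valent.

Draw $\operatorname{lcm}(k,l)$ parallel segments. Join their upper ends to black nodes in consecutive blocks of $k$, and their lower ends to white nodes in consecutive blocks of $l$. This plane graph is connected and has a digon. Its dual satisfies all the conditions for type $(k,l,1)$, except that it has some 2-valent vertices. The edges at these vertices are not loops.

A slit sum with $\Pi_0$ raises the valences at both ends of an edge by 4. Use such sums to remove all 2-valent vertices. The result is a pattern with a vertex of valence $2\bmod4$, lying on a non-loop edge.

Further slit sums at that vertex give it valence $2p$, for any sufficiently large prime $p$. A pattern covered by this one has a vertex whose valence is an even divisor of $2p$ and at least 4, so it equals $2p$. Again no finite set suffices. ∎
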